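\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\HS}{\mathbb R^{1+N}_+}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bo}{\mathbf 0}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\avg}{avg}

\begin{document}

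\title[Conjugate harmonic functions and $H^p$ in the Dunkl setting]
{Conjugate harmonic functions and the Hardy spaces $H^p$\\
in the rational Dunkl setting:\\ the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anker, Dziuba\'nski and Hejna characterized the Hardy space $H^1$ of the Dunkl Laplacian on $\RR^N$ by conjugate harmonic functions and by Riesz transforms. We prove that these characterizations hold in $H^p$, $0<p\le1$, if and only if $p$ exceeds a critical exponent which depends on $N$ alone, and not on the root system or the multiplicity. The critical exponent is $0$ for $N=1$. For $N\ge2$ it is at least $\frac{N-1}{N+1}$ and strictly smaller than the Stein--Weiss exponent $\frac{N-1}N$, so that the known range is enlarged even for the ordinary Laplacian. Systems of higher order cover all $0<p\le1$.
\end{abstract}

\maketitle

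\section{Introduction}

By the theorem of Burkholder, Gundy and Silverstein \cite{BGS}, a harmonic function in the upper half-plane is the real part of a holomorphic $H^p$ function exactly when its nontangential maximal function is in $L^p$. This is true for every $p>0$. In the half-space $\HS$, Stein and Weiss \cite{SW} used gradients $\bu$ of harmonic functions in place of holomorphic functions. They showed that $|\bu|^q$ is subharmonic for $q\ge\frac{N-1}N$, and the one-dimensional theorem then extends to $p>\frac{N-1}N$, see \cite{FS}. For gradients of order $m$ the subharmonicity exponent is $\frac{N-1}{N+m-1}$ (Calder\'on and Zygmund \cite{CZ}). The counterexamples of Wolff \cite{W} and of Aleksandrov and Kargaev \cite{AK} show that small exponents do behave differently when $N\ge2$.

Anker, Dziuba\'nski and Hejna \cite{ADH} proved the case $p=1$ of this theorem for the Dunkl Laplacian of an arbitrary root system. They used subharmonicity with an unspecified exponent $q<1$ depending on the multiplicity $k$. The space $H^1$ was later characterized by general systems of singular integrals \cite{DH1}, and atomic decompositions are now available for all $0<p\le1$ \cite{DH2,DH3}. For conjugate systems with $p<1$, the best results that we know of concern the line with the measure $|x|^{2\lambda}dx$, and they require $p>\frac{2\lambda}{2\lambda+1}$. They go back to Muckenhoupt and Stein \cite{MS}; see Li and Liao \cite{LL} and Hu \cite{Hu} for the Dunkl setting. In terms of the homogeneous dimension $\bN$ the restriction reads $p>\frac{\bN-1}{\bN}$. Subharmonicity cannot do better for any root system, because the gradient of $|z|^{1-\bN}$ has modulus $c|z|^{-\bN}$, and $|z|^{-\bN q}$ is subharmonic only for $q\ge\frac{\bN-1}{\bN}$. This barrier tends to $1$ as $k$ grows.

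The aim of this paper is to show that the barrier belongs to the method. The exponents for which the theorem of \cite{ADH} is true are the same for all root systems and all multiplicities, and they form an open half-line. Moreover this half-line contains $\frac{N-1}N$ when $N\ge2$. To our knowledge the last fact is new also for $k=0$. It is sometimes stated that first order Riesz transforms cannot characterize $H^p(\RR^N)$ for $p\le\frac{N-1}N$ (see, e.g., the introduction of \cite{CCYY}); our result shows that they still do in a neighbourhood of that exponent.

\section{Statement of the results}\label{sec:results}

We use the setting of \cite{ADH}. Let $R\subset\RR^N$ be a reduced root system with $|\alpha|^2=2$, let $G$ be the group generated by its reflections $\sigma_\alpha$, and let $k\ge0$ be a $G$-invariant function on $R$. The Dunkl operators, the associated measure and the homogeneous dimension are
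\begin{gather*}
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R^+}k(\alpha)\,\alpha_j\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\\
dw(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)}\,dx,\qquad \bN=N+\sum_{\alpha\in R}k(\alpha).
\end{gather*}
We write $\|\cdot\|_p$ for the quasi-norm of $L^p(dw)$, $\cO(E)$ for the $G$-orbit of a set $E$, and $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$. Points of $\HS$ are denoted by $z=(t,x)$, and $G$ acts on $x$ only. Put $T_0=\partial_0=\partial_t$, $\Delta=\sum_{j=1}^NT_j^2$, $\cL=\partial_t^2+\Delta$ and $P_t=e^{-t\sqrt{-\Delta}}$. The Riesz transform $R_j$ is the Dunkl multiplier $-i\xi_j/|\xi|$, and $R_0$ is the identity. All functions are real. The word \emph{classical} refers to the case $k=0$.

Fix $m\ge1$. Let $\mathcal V$ be the space of symmetric traceless tensors $(u_J)$, $J\in\{0,\dots,N\}^m$; thus $\mathcal V=\RR^{1+N}$ if $m=1$. A \emph{system} (of order $m$) is a $C^2$ function $\bu:\HS\to\mathcal V$ such that
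\begin{equation}\label{CR}
T_iu_{jK}=T_ju_{iK},\qquad\sum_{j=0}^NT_ju_{jK}=0
\end{equation}
for $0\le i,j\le N$ and $K\in\{0,\dots,N\}^{m-1}$. Its components are $\cL$-harmonic. We call $u_\bo=u_{0\dots0}$ the first component. The space $\cH^p_m$ consists of the systems with
$$\|\bu\|_{\cH^p_m}=\sup_{t>0}\|\bu(t,\cdot)\|_p<\infty .$$
For $f\in L^2(dw)$ set $R_J=R_{j_1}\cdots R_{j_m}$, $\bR f=(R_Jf)_J$ and $\bP f(t,\cdot)=P_t\bR f$. The Dunkl transform shows that $\bP f$ is a smooth system. Finally, let
$$v^*(x)=\sup_{|y-x|<t}|v(t,y)|,\qquad \cM_Pf=(P_tf)^* .$$

\begin{definition}\label{def:adm}\normalfont
An exponent $p\in(0,1]$ is \emph{admissible} if there is a constant $C$ such that
$$\|\bu^*\|_{L^p(dx)}\le C\|\bu(0,\cdot)\|_{L^p(dx)}$$
for every classical system $\bu$ of order $m$ which is continuous up to the boundary and has $\bu^*\in L^p(dx)$. The infimum of the admissible exponents is denoted by $p_{N,m}$.
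\end{definition}

Neither $R$ nor $k$ enters this definition.

\begin{theorem}\label{main1}
For any $R$, $k$, $m$ and $0<p\le1$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $p>p_{N,m}$.
\item An $\cL$-harmonic function $u$ on $\HS$ is the first component of a system in $\cH^p_m$ if and only if $u^*\in L^p(dw)$.
\item $\|\cM_Pf\|_p\sim\|\bR f\|_p$ for all $f\in L^2(dw)$.
\end{enumerate}
If they hold, then $\|\bu\|_{\cH^p_m}\sim\|\bu^*\|_p\sim\|u_\bo^*\|_p$ for $\bu\in\cH^p_m$.
\end{theorem}

For $m=p=1$, statement (ii) is the first main theorem of \cite{ADH}. Our second result locates the critical exponent.

\begin{theorem}\label{main2}
We have $p_{N,m}\le\frac{N-1}{N+m-1}$. If $N\ge2$, then
$$\frac{N-1}{N+1}\le p_{N,1}<\frac{N-1}N .$$
\end{theorem}

\begin{corollary}
Whatever the root system and the multiplicity, statements {\rm(ii)} and {\rm(iii)} hold in the following cases:
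\begin{itemize}
\item $N=m=1$ and $0<p\le1$;
\item $N\ge2$, $m=1$ and $\frac{N-1}N-\varepsilon_N<p\le1$, where $\varepsilon_N>0$ depends only on $N$;
\item $0<p\le1$ and $m>(N-1)(\frac1p-1)$.
\end{itemize}
For $m=1$ they fail when $0<p\le\frac{N-1}{N+1}$.
\end{corollary}

\begin{remark}\normalfont
We do not determine the numerical value of $p_{N,1}$ for $N\ge2$, and our $\varepsilon_N$ comes from a compactness argument. Theorem \ref{main1} reduces this remaining question to the ordinary Laplacian.
\end{remark}

The proofs are organized as follows. Section \ref{sec:harm} gathers known estimates. In Section \ref{sec:approx} we extend the inequality of Definition \ref{def:adm} to approximate solutions. This shows that admissibility is an open condition (Section \ref{sec:open}) and yields a uniqueness theorem for perturbed systems (Section \ref{sec:unique}). Away from the reflecting hyperplanes, a Dunkl system is such a perturbed system. From this we obtain a pointwise substitute for subharmonicity in Section \ref{sec:point}. The sufficiency of (i) is completed in Section \ref{sec:conj}, and its necessity is proved in Section \ref{sec:nec}. The two bounds for $p_{N,1}$ occupy Sections \ref{sec:end} and \ref{sec:low}.

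Several ideas are borrowed. The vector of all reflected copies of a system comes from \cite{ADH}. Pointwise maximal inequalities were used in place of subharmonicity by Uchiyama \cite{U}, for $p$ near $1$. Section \ref{sec:open} is in the spirit of the stability theorems on interpolation scales \cite{KM}. Section \ref{sec:conj} adapts the Green formula argument of \cite{FS}; for related work in the Dunkl setting see \cite{JL,CHHLW}. The construction in Section \ref{sec:low} is due to \cite{W,AK,BW}, and we claim no novelty for the lower bound in Theorem \ref{main2}.

\section{Harmonic functions in the Dunkl setting}\label{sec:harm}

{\bf Known estimates.} The following facts are in \cite[Sections 3, 5 and 7]{ADH}. First,
\begin{equation}\label{vol}
w(B(x,r))\sim r^N\prod_{\alpha\in R}(|\langle\alpha,x\rangle|+r)^{k(\alpha)} .
\end{equation}
Hence $w(B(x,r))\gtrsim r^\bN$ and $w(B(x,\lambda r))\lesssim\lambda^\bN w(B(x,r))$ for $\lambda\ge1$. As on any doubling space, enlarging the aperture of the cones in $v^*$, or replacing $|x-y|$ by $d(x,y)$, increases the distribution function of $v^*$ by at most a constant factor. Next, $\cM_P$ is bounded on $L^2(dw)$, and the Poisson kernel satisfies
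\begin{equation}\label{poisson}
|\partial_t^jp_t(x,y)|\lesssim\frac{(t+d(x,y))^{-j}}{w(B(y,t+d(x,y)))}\qquad(j\ge1).
\end{equation}
Finally, every bounded $\cL$-harmonic function on $\HS$ is the Poisson integral of a bounded function.

Let $d\bw=dt\,dw$, and let $\avg_E$ denote the mean over $E$ with respect to $w$ or $\bw$.

\begin{lemma}\label{lem:mean}
Let $u$ be $\cL$-harmonic on $\HS$, $v=\sum_{\sigma\in G}|u\circ\sigma|$ and $0<p\le1$. Then
$v(z)^p\lesssim\avg_{B(z,t/4)}v^p$.
\end{lemma}

\begin{proof}
By the mean value theorem of Gallardo and Rejeb \cite{GR}, for $r\le t/4$ the value $u(z)$ is the integral of $u\,d\bw$ against the Dunkl translate of $\chi_{B(0,r)}/\bw(B(0,r))$. This kernel is nonnegative, is supported in the closure of $\cO(B(z,r))$, and is $\lesssim\bw(B(z,r))^{-1}$ by \cite[Section 3]{ADH}. So $v(z)\lesssim\avg_{B(z,r)}v$. Let $S_i$ be the supremum of $v$ on $B(z,t/4-2^{-i}t/8)$. Then
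$$S_i\lesssim2^{i(\bN+1)}S_{i+1}^{1-p}\avg_{B(z,t/4)}v^p .$$
The sequence $S_i$ is bounded, so iteration gives the claim.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $\bu\in\cH^p_m$, $0<p\le1$, and $\tau>0$. Then $f_\tau=u_\bo(\tau,\cdot)\in L^2(dw)$ and $\bu(\tau+t,x)=\bP f_\tau(t,x)$. The space $\cH^p_m$ is complete.
\end{lemma}

\begin{proof}
Lemma \ref{lem:mean} gives $|\bu(t,x)|\lesssim t^{-\bN/p}\|\bu\|_{\cH^p_m}$. Hence $f_\tau\in L^p\cap L^\infty\subset L^2$ and $u_\bo(\tau+t,\cdot)=P_tf_\tau$. The system $\bv=\bu(\tau+\cdot,\cdot)-\bP f_\tau$ tends to $0$ as $t\to\infty$, and $v_\bo=0$. Since $\partial_tv_{jK}=T_jv_{0K}$, induction on the number of nonzero indices gives $\bv=0$. Along a Cauchy sequence the functions $f_\tau$ converge in $L^2(dw)$. So the limit is a system, and completeness follows from Fatou's lemma.
\end{proof}

{\bf The classical case.} Let $k=0$. We use the following results of \cite{FS} (see also \cite[Chapter III]{St}). The Riesz transforms are bounded on $H^p(\RR^N)$. A system with $\bu^*\in L^p$ has the form $\bP f$ with $f\in H^p(\RR^N)$, and
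\begin{equation}\label{FS}
\|f\|_{H^p}\sim\|\bu^*\|_p\sim\big\|\sup_{t>0}|u_\bo(t,\cdot)|\big\|_p\sim\|S\bu\|_p,
\end{equation}
where $S\bu(x)^2=\iint_{|y-x|<t}|\nabla\bu|^2t^{1-N}dy\,dt$. The class $\cS_0$ of Schwartz functions whose Fourier transform has compact support in $\RR^N\setminus\{0\}$ is dense in $H^p(\RR^N)$.

Since $|\bu(0,\cdot)|\le\bu^*$, it suffices to test admissibility on $\bu=\bP f$ with $f$ in a dense class such as $\cS_0$. For $f\in\cS_0$, the system $\bu$ and its derivatives decrease rapidly on the closed half-space. If $q>0$ and $q\ge\frac{N-1}{N+m-1}$, then $|\bu|^q$ is subharmonic \cite{SW,CZ}, so $|\bu|^q\le P_t(|\bu(0,\cdot)|^q)$. By the maximal theorem every $p\in(\frac{N-1}{N+m-1},1]$ is admissible. This is the first assertion of Theorem \ref{main2}.

\section{Approximate solutions of the classical system}\label{sec:approx}

In Sections \ref{sec:approx}--\ref{sec:unique} the measure is $dx$, and $\cL_0$ is the ordinary Laplacian in $\RR^{1+N}$. For a $\mathcal V$-valued function $\bv$, let $\cD\bv$ be the collection of all the expressions $\partial_iv_{jK}-\partial_jv_{iK}$ and $\sum_j\partial_jv_{jK}$. Then
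\begin{equation}\label{lap}
\cL_0v_{jK}=\sum_i\partial_i(\partial_iv_{jK}-\partial_jv_{iK})+\partial_j\sum_i\partial_iv_{iK}.
\end{equation}
For a closed dyadic cube $Q\subset\RR^N$ with side $\ell=\ell(Q)$ and center $x_Q$, put
$$W_Q=[\ell,2\ell]\times Q,\qquad W_Q'=[\ell/2,4\ell]\times3Q,\qquad z_Q=(0,x_Q).$$
We measure the failure of $\cD\bv=0$ by
$$\cE(\bv)=\sum_Q|Q|\,\delta_Q^p,\qquad\delta_Q=\max_{|\beta|\le m+1}\ \sup_{W_Q'}\ t^{1+|\beta|}|\partial^\beta\cD\bv| .$$
Notice that $\cE$ is subadditive for $p\le1$.

\begin{proposition}\label{prop:approx}
Let $p$ be admissible. If $\bv\in C^{m+2}(\HS;\mathcal V)$ is bounded and vanishes outside a bounded set, then
$$\|\bv^*\|_p^p\lesssim\limsup_{t\to0}\|\bv(t,\cdot)\|_p^p+\cE(\bv).$$
\end{proposition}

\begin{proof}
We may assume that $\cE(\bv)<\infty$. It is enough to find a classical system $\bu$ with
\begin{equation}\label{corr}
\|(\bv-\bu)^*\|_p^p\lesssim\cE(\bv).
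\end{equation}
Indeed, then $\bu^*\in L^p$. We apply Definition \ref{def:adm} to $\bu(\tau+\cdot,\cdot)$, let $\tau\to0$, and use \eqref{corr} on both sides.

Fix an integer $M>m+N+N/p$. Let $\{\varphi_Q\}$ be a smooth partition of unity on $\HS$, with $\varphi_Q$ supported in $W'_Q$ and $|\partial^\beta\varphi_Q|\lesssim\ell^{-|\beta|}$. By \eqref{lap}, the function $g_Q=\varphi_Q\cL_0v_\bo$ satisfies $|\partial^\beta g_Q|\lesssim\delta_Q\ell^{-2-|\beta|}$ for $|\beta|\le m$. Choose $\tilde g_Q$ with the same bounds and the same moments of order less than $M$, but supported in the mirror image of $W_Q'$ in the lower half-space. Let $h_Q$ be the convolution of $g_Q-\tilde g_Q$ with the fundamental solution of $\cL_0$. Then $\cL_0h_Q=g_Q$ in $\HS$, and Taylor's formula gives
\begin{equation}\label{hQ}
|\partial^\beta h_Q(z)|\lesssim\delta_Q\,\ell^{-|\beta|}\Big(1+\frac{|z-z_Q|}\ell\Big)^{-M-|\beta|}\qquad(|\beta|\le m).
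\end{equation}
The cubes with $\delta_Q\ne0$ lie in a bounded set, and $\delta_Q^p\le\cE(\bv)\ell^{-N}$. Hence on each set $\{t\ge\tau\}$ the series $\sum_Q|\partial^\beta h_Q|$ converges uniformly and is $O((1+|z|)^{-M})$. So $u=v_\bo-\sum_Qh_Q$ is harmonic in $\HS$ and has this decay.

Put $If(t,x)=-\int_t^\infty f(s,x)\,ds$, $H_j=I\partial_j$ and $H_J=H_{j_1}\cdots H_{j_m}$. On decaying functions $H_0$ is the identity. Define $u_J=H_Ju$. Then $\bu=\nabla^m(I^mu)$ is a classical system, and
$$v_J-u_J=(v_J-H_Jv_\bo)+\sum_QH_Jh_Q .$$
By \eqref{hQ}, $|H_Jh_Q|\lesssim\delta_Q(1+|z-z_Q|/\ell)^{-M}$. Next,
$$v_{jK}-H_jv_{0K}=I(\partial_0v_{jK}-\partial_jv_{0K}).$$
Using this repeatedly, we write $v_J-H_Jv_\bo$ as a sum of at most $m$ terms $H_{j_1}\cdots H_{j_r}Ig$, where $r<m$ and $g$ is a component of $\cD\bv$. The contribution of $\varphi_Qg$ to such a term is $O(\delta_Q)$ and is supported in $(0,4\ell]\times3Q$. Altogether
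$$|\bv-\bu|(z)\lesssim\sum_Q\delta_Q\Big(1+\frac{|z-z_Q|}\ell\Big)^{-M}.$$
If $z$ is in the cone with vertex $x$, then $|x-x_Q|\le\sqrt2\,|z-z_Q|$. Since $p\le1$ and $Mp>N$, integration in $x$ yields \eqref{corr}.
\end{proof}

\section{Admissibility is an open condition}\label{sec:open}

\begin{proposition}\label{prop:open}
If $p$ is admissible, then so is some $q<p$.
\end{proposition}

\begin{proof}
Let $q=(1-a)p$, where $0<a\le\frac12$ will be chosen. The constants below do not depend on $a$. Let $\bu=\bP f$ with $f\in\cS_0$, and let $\bu^{**}$ be its maximal function with aperture $20$. The sets $\Omega_j=\{\bu^{**}>2^j\}$ are open and bounded, they are empty for large $j$, and
$$\sum_j2^{jq}|\Omega_j|\sim\|\bu^{**}\|_q^q\sim\|\bu^*\|_q^q .$$

{\bf Step 1. Cutoff functions.} Let $D_j(x)=\operatorname{dist}(x,\Omega_j^c)$. Take a smooth $\varphi\ge0$ of integral one supported in $(1,2)\times B(0,1)$, and set
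$$\chi_j(t,x)=t^{-N-1}\iint_{D_j(y)>4s}\varphi\Big(\frac st,\frac{y-x}t\Big)\,ds\,dy .$$
Then $\chi_j\ge\chi_{j+1}$ and $|\partial^\beta\chi_j|\lesssim t^{-|\beta|}$. Also $\chi_j=0$ if $D_j(x)\le3t$, and $\chi_j=1$ if $D_j(x)\ge9t$.

Thus $\cD(\chi_j\bu)$ is supported where $3t\le D_j(x)\le9t$. At such a point $z$, the ball $B(z,t/2)$ lies in a cone of aperture $20$ with vertex outside $\Omega_j$, so $|\partial^\beta\bu(z)|\lesssim2^jt^{-|\beta|}$. To each cube $Q$ such that $W_Q'$ contains such a point, assign the ball $B(x,t)\subset\Omega_j$. On this ball $D_j\sim\ell(Q)$, so these balls have bounded overlap. Therefore
$$\cE(\chi_j\bu)\lesssim2^{jp}|\Omega_j| .$$

{\bf Step 2. A slowly varying weight.} Fix $j_0\in\mathbb Z$ and let $\bv=\Lambda\bu$, where
$$\Lambda=\sum_{j\ge j_0}2^{-aj}(\chi_j-\chi_{j+1})=2^{-aj_0}\chi_{j_0}-(2^a-1)\sum_{j>j_0}2^{-aj}\chi_j .$$
By Step 1,
$$\cE(\bv)\lesssim2^{j_0q}|\Omega_{j_0}|+a^p\|\bu^*\|_q^q .$$
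Suppose that $2^j<\bu^{**}(x)\le2^{j+1}$. For small $t$, the value $\Lambda(t,x)$ is $2^{-aj}$ if $j\ge j_0$ and $0$ otherwise. As $|\bu(0,x)|\le2^{j+1}$, we get
$$\lim_{t\to0}\|\bv(t,\cdot)\|_p^p\lesssim\|\bu(0,\cdot)\|_q^q .$$
Now let $z$ be in the cone of aperture $1$ with vertex $x$, and let $|\bu(z)|>2^{j_0}$. Then $\chi_{j_0}(z)=1$ and $\chi_i(z)=0$ for $i>j$, so $\Lambda(z)\ge2^{-aj}$. Hence $\bv^*\ge\bu^*(\bu^{**})^{-a}$ on the set $\{\bu^*>2^{j_0}\}$.

{\bf Step 3. Conclusion.} We apply Proposition \ref{prop:approx} and let $j_0\to-\infty$. This gives
$$X:=\int(\bu^*)^p(\bu^{**})^{-ap}\,dx\lesssim\|\bu(0,\cdot)\|_q^q+a^p\|\bu^*\|_q^q .$$
By H\"older's inequality, $\|\bu^*\|_q^q\le X^{1-a}\|\bu^{**}\|_q^{qa}$, whence $\|\bu^*\|_q^q\lesssim X$. For small $a$ the last term above is absorbed.
\end{proof}

\section{Uniqueness for perturbed systems}\label{sec:unique}

We now consider finite tuples $\bU$ of $\mathcal V$-valued functions which satisfy
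\begin{equation}\label{pert}
\cD\bU=V(x)\bU .
\end{equation}
Here $\cD$ acts on each entry and $V$ is a smooth matrix. By \eqref{lap}, $\cL_0\bU$ is a first order linear expression in $\bU$. So $\bU$ is smooth, it is real analytic if $V$ is, and for $t\lesssim1$ we have the interior estimates
\begin{equation}\label{int}
|\partial^\beta\bU(z)|\lesssim t^{-|\beta|}\sup_{B(z,t/2)}|\bU| .
\end{equation}
Moreover, \eqref{pert} expresses $\partial_t\bU$ through $\nabla_x\bU$ and $\bU$. Let $B_r^+=\{z\in\HS:|z|<r\}$ and $\varrho(z)=\max(1-|z|^2,0)$.

\begin{lemma}\label{lem:local}
Let $p$ be admissible and let $L\ge m+3$ be an integer. If $\bU$ solves \eqref{pert} in $B_2^+$ and is continuous on its closure, then
$$\|(\varrho^L\bU)^*\|_p^p\le C\int_{|x|<1}|\bU(0,x)|^p\,dx+C\sup_{B_2^+}\big(t^{L-1}|\bU|\big)^p .$$
The constant depends on $V$ only through its size and bounds for finitely many of its derivatives on $\{|x|\le2\}$.
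\end{lemma}

\begin{proof}
Put $\bv=\varrho^L\bU$ and $Y=\sup_{B_2^+}t^{L-1}|\bU|$. By \eqref{pert} and \eqref{int},
\begin{equation}\label{def}
t^{1+|\beta|}|\partial^\beta\cD\bv(z)|\lesssim t\,(\varrho(z)+t)^{L-1}\sup_{B(z,t/2)}|\bU|
\end{equation}
for $z\in B_1^+$ and $|\beta|\le m+1$. Let $\tau>0$ be small and let $z\in W_Q'\cap B_1^+$.

If $t>\tau\varrho(z)$, the right side of \eqref{def} is at most $C_\tau\ell Y$. If $t\le\tau\varrho(z)$, then $\varrho$ is comparable to $\varrho(z)$ on $B(z,t/2)$ and on $\{0\}\times Q$. In this case every $y\in Q$ satisfies $\ell\lesssim\tau\varrho(0,y)$, and the right side of \eqref{def} is $\lesssim\ell\,\varrho(0,y)^{-1}\bv^{**}(y)$. Here $\bv^{**}$ is a maximal function whose aperture depends only on $N$. Summing a geometric series over the cubes which contain $y$, we obtain
$$\cE(\bv)\le C\tau^p\|\bv^*\|_p^p+C_\tau Y^p,$$
with $C$ independent of $\tau$. Apply Proposition \ref{prop:approx} to each entry of $\bv$, and choose $\tau$ so small that the finite quantity $\|\bv^*\|_p^p$ is absorbed.
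\end{proof}

\begin{proposition}\label{prop:unique}
Let $p$ be admissible, let $O\subset\RR^N$ be a ball, and let $T,\kappa>0$. Suppose that $V_\nu\to V$ in $C^\infty(O)$, with $V$ real analytic. Let $\bU_\nu$ be continuous on $[0,T)\times O$ and solve $\cD\bU_\nu=V_\nu\bU_\nu$ in $(0,T)\times O$. Assume that
$$|\bU_\nu(t,x)|\le Ct^{-\kappa}\qquad\text{and}\qquad\int_O|\bU_\nu(0,x)|^p\,dx\to0 .$$
Then $\bU_\nu\to0$ locally uniformly in $(0,T)\times O$.
\end{proposition}

\begin{proof}
By \eqref{int} we may assume that $\bU_\nu$ converges in $C^\infty((0,T)\times O)$ to a real analytic solution $\bU$ of \eqref{pert}. We must show that $\bU=0$. After a translation and a dilation, the closure of $B_5^+$ lies in $[0,T)\times O$. Then $|\partial^\beta\bU_\nu|\lesssim t^{-\kappa-|\beta|}$ on $B_3^+$.

{\bf Step 1. The limit is smooth up to the boundary.} Fix $n$, and take $L\ge m+3$ with $L-1>\kappa+n$. Let $\nabla_h^\beta$ be the iterated difference quotient in $x$ of order $\beta$ and small step $h$. By the discrete Leibniz rule, the tuple $(\nabla_h^\beta\bU_\nu)_{|\beta|\le n}$ solves a system of the form \eqref{pert}, whose matrix has derivatives bounded uniformly in $h$ and $\nu$. Lemma \ref{lem:local} gives
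$$\|(\varrho^L\nabla_h^\beta\bU_\nu)^*\|_p^p\lesssim h^{-np}\int_O|\bU_\nu(0,x)|^p\,dx+1 .$$
Let $\nu\to\infty$ and then $h\to0$. By Fatou's lemma $(\varrho^L\partial_x^\beta\bU)^*\in L^p$, and hence $|\partial_x^\beta\bU|\lesssim t^{-N/p}$ on $B^+_{1/2}$.

The exponent $N/p$ does not depend on $\beta$. By the equation, the same bound holds for all derivatives of $\bU$, including those in $t$. Repeated integration in $t$ shows that all derivatives are bounded on $(0,\frac14)\times B(0,\frac14)$. So $\bU$ extends smoothly to $\{0\}\times B(0,\frac14)$.

{\bf Step 2. Its boundary values vanish.} Let $\varepsilon_{\nu\mu}$ be the sum of $1/\nu$ and the $C^r$ norm of $V_\nu-V_\mu$ on $\{|x|\le2\}$, where $r$ is large. The pair $(\bU_\nu-\bU_\mu,\ \varepsilon_{\nu\mu}\bU_\mu)$ solves \eqref{pert} with the matrix
$$\begin{pmatrix}V_\nu&(V_\nu-V_\mu)/\varepsilon_{\nu\mu}\\0&V_\mu\end{pmatrix},$$
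which is bounded in $C^r$. Since $L-1>\kappa$, both terms on the right in Lemma \ref{lem:local} tend to $0$ as $\nu,\mu\to\infty$. Fatou's lemma in $\mu$ then gives $\|(\varrho^L(\bU_\nu-\bU))^*\|_p\to0$. Hence $\bU_\nu(0,\cdot)\to\bU(0,\cdot)$ in $L^p(B(0,\frac14))$, so $\bU(0,\cdot)=0$ there.

{\bf Step 3. Analytic continuation.} The extension of $\bU$ by zero to $t<0$ is a weak solution of \eqref{pert} near the origin. By \eqref{lap} it solves an elliptic system with analytic coefficients. So it is real analytic and vanishes near the origin. Therefore $\bU=0$ in $(0,T)\times O$.
\end{proof}

\section{A substitute for subharmonicity}\label{sec:point}

We return to an arbitrary pair $(R,k)$. For a system $\bu$ and $\sigma\in G$, viewed as an orthogonal matrix on $\RR^{1+N}$, put
$$u^\sigma_J(z)=\sum_{i_1,\dots,i_m}\sigma_{i_1j_1}\cdots\sigma_{i_mj_m}\,u_{i_1\dots i_m}(\sigma z),\qquad\bU=(\bu^\sigma)_{\sigma\in G}.$$
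Since $T_\xi(f\circ\sigma)=(T_{\sigma\xi}f)\circ\sigma$, each $\bu^\sigma$ is a system. We have $|\bu^\sigma(z)|=|\bu(\sigma z)|$, so $|\bU|$ and $\bU^*$ are $G$-invariant. The tensor $\bu^\sigma(\sigma_\alpha z)$ is the image of $\bu^{\sigma\sigma_\alpha}(z)$ under a fixed linear map. Hence there are constant matrices $V_\alpha$ such that, off the reflecting hyperplanes, \eqref{CR} becomes
\begin{equation}\label{orbit}
\cD\bU=\sum_{\alpha\in R^+}\frac{V_\alpha}{\langle\alpha,x\rangle}\,\bU .
\end{equation}

\begin{proposition}\label{prop:point}
Let $q$ be admissible. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for $f\in L^2(dw)$, $\bu=\bP f$ and $(r,x)\in\HS$,
$$|\bu(r,x)|^q\le C_\varepsilon\avg_{B(x,4r)}|\bU(0,\cdot)|^q+\varepsilon\avg_{B(x,4r)}(\bU^*)^q .$$
\end{proposition}

\begin{proof}
Replacing $f$ by $P_\tau f$ does not increase $\bU^*$, and $\bR P_\tau f\to\bR f$ in $L^2(dw)$ as $\tau\to0$. So we may assume that $\bu$ is smooth up to the boundary. By scaling we take $r=1$. If the claim fails, there are $\varepsilon>0$, systems $\bu_\nu$ and points $x_\nu$ with
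$$|\bu_\nu(1,x_\nu)|=1,\qquad\avg_{B(x_\nu,4)}(\bU_\nu^*)^q\le\varepsilon^{-1},\qquad\avg_{B(x_\nu,4)}|\bU_\nu(0,\cdot)|^q\to0 .$$
Put $\tilde\bU_\nu(t,y)=\bU_\nu(t,x_\nu+y)$. Since $\bU_\nu^*\ge|\tilde\bU_\nu(t,y)|$ on $B(x_\nu+y,t)$, we get from \eqref{vol}
\begin{equation}\label{bd}
|\tilde\bU_\nu(t,y)|\lesssim t^{-\bN/q}\qquad(0<t<2,\ |y|<2).
\end{equation}
Passing to a subsequence, we may assume that $\langle\alpha,x_\nu\rangle\to c_\alpha\in[-\infty,\infty]$ for every root. Let $Z$ be the union of the hyperplanes $\{y:\langle\alpha,y\rangle=-c_\alpha\}$ with $c_\alpha$ finite. Let $O\subset B(0,1)$ be a ball whose closure misses $Z$.

By \eqref{vol}, the densities $w(x_\nu+y)/w(B(x_\nu,4))$ are uniformly bounded on $B(0,1)$, and for large $\nu$ they are uniformly bounded below on $O$. Hence $\tilde\bU_\nu(0,\cdot)\to0$ in $L^q(O,dy)$. The translated coefficients of \eqref{orbit} converge in $C^\infty(O)$ to an analytic matrix. So Proposition \ref{prop:unique} shows that $\tilde\bU_\nu\to0$ in $(0,2)\times O$.

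As $O$ is arbitrary, $\tilde\bU_\nu\to0$ almost everywhere in $(0,2)\times B(0,1)$. By \eqref{bd} and dominated convergence, the mean of $|\bU_\nu|$ over the ball with center $(1,x_\nu)$ and radius $\frac14$ tends to $0$. Lemma \ref{lem:mean} gives $\bu_\nu(1,x_\nu)\to0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:max}
If $q$ is admissible and $q<p\le1$, then $\|(\bP f)^*\|_p\lesssim\|\bR f\|_p$ for all $f\in L^2(dw)$.
\end{corollary}

\begin{proof}
Let $\cM$ be the uncentered Hardy--Littlewood maximal operator of $w$. Put $\phi=(\bU^*)^q\in L^{2/q}(dw)$ and $\psi=|\bU(0,\cdot)|^q$. Both functions are $G$-invariant. Proposition \ref{prop:point}, applied at all points of an orbit, gives $\phi\le C_\varepsilon\cM\psi+\varepsilon\cM\phi$ for every $\varepsilon>0$. By iteration,
$$\phi\le C_\varepsilon\sum_{i=0}^{n-1}\varepsilon^i\cM^{i+1}\psi+\varepsilon^n\cM^n\phi .$$
Choose $\varepsilon$ so that $\varepsilon\cM$ has norm less than $1$ on $L^{2/q}(dw)$ and on $L^{p/q}(dw)$. The last term tends to $0$ in the first space, and the series is bounded by $C\|\psi\|_{p/q}$ in the second.
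\end{proof}

For $k=0$ the corollary says that every $p\in(q,1]$ is admissible. Together with Proposition \ref{prop:open}, this proves the following.

\begin{corollary}\label{cor:interval}
The set of admissible exponents is $(p_{N,m},1]$.
\end{corollary}

\section{Conjugate functions; sufficiency in Theorem \ref{main1}}\label{sec:conj}

The next estimate needs no lower restriction on $p$.

\begin{proposition}\label{prop:riesz}
For $0<p\le1$ and $f\in L^2(dw)$ we have $\|\bR f\|_p\lesssim\|\cM_Pf\|_p$.
\end{proposition}

\begin{proof}
Assume that the right side is finite. By Fatou's lemma we may replace $f$ by $P_\tau f$, so that $u=P_tf$ is smooth up to the boundary. Let $u^\sharp(x)=\sup_{d(x,y)<4t}|u(t,y)|$. Then $|f|\le u^\sharp$ and $\|u^\sharp\|_p\lesssim\|\cM_Pf\|_p$.

Fix $\lambda>0$, and put $\Omega=\{u^\sharp>\lambda\}$ and $D(x)=\operatorname{dist}(x,\Omega^c)$. Let $\chi(t,x)=\theta(D(x)/t)$, where $\theta$ is smooth and nonincreasing, $\theta=1$ on $[0,2]$ and $\theta=0$ on $[3,\infty)$. The function $\chi$ is $G$-invariant, and $|u|\le\lambda$ on its support. Its gradient is $O(1/t)$ and is supported where $2t\le D(x)\le3t$. Hence
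$$\int(|\nabla\chi|+t|\nabla\chi|^2)\,d\bw\lesssim w(\Omega).$$

{\bf Step 1. Green's formula.} The explicit form of $\Delta$ gives
$$\cL(u^2)=2|\nabla u|^2+2\sum_{\alpha\in R^+}k(\alpha)\frac{(u-u\circ\sigma_\alpha)^2}{\langle\alpha,x\rangle^2}\ge2|\nabla u|^2 .$$
On $G$-invariant functions $\cL=w^{-1}\operatorname{div}(w\nabla)$. Averaging $u^2$ over $G$, we may therefore integrate by parts against $t\chi^2$:
\begin{align*}
2\int t\chi^2|\nabla u|^2\,d\bw&\le-\int\nabla(t\chi^2)\cdot\nabla(u^2)\,d\bw\\
&=\int_{\Omega^c}f^2\,dw+2\int\chi\,(\partial_t\chi)\,u^2\,d\bw-4\int t\chi u\,\nabla\chi\cdot\nabla u\,d\bw .
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{green}
\int t\chi^2|\nabla u|^2\,d\bw\lesssim\int_{\Omega^c}(u^\sharp)^2\,dw+\lambda^2w(\Omega).
\end{equation}
To justify the computation, first multiply $\chi$ by a radial cutoff function at scale $\rho$. The additional terms are $O(\rho^{-1}\int_0^{2\rho}\|u(t,\cdot)\|_2^2\,dt)$, and this tends to $0$ as $\rho\to\infty$.

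{\bf Step 2. A reproducing formula.} Let $R_J=R_{j_1}\cdots R_{j_r}$ with $r\ge1$ nonzero indices. Take a radial $\Phi\in C_c^\infty(B(0,\frac12))$ whose Dunkl transform $\tilde\Phi(|\xi|)$ satisfies $\int_0^\infty s^r\tilde\Phi(s)e^{-s}\,ds\ne0$. Any nonzero nonnegative radial bump with small enough support will do. Put $\Phi_s=s^{-\bN}\Phi(\cdot/s)$ and $\Theta_sg=s^rT_{j_1}\cdots T_{j_r}(\Phi_s*g)$. Comparing multipliers, we find that
$$R_Jf=c\int_0^\infty\Theta_s\big(s\,\partial_su(s,\cdot)\big)\,\frac{ds}s\qquad\text{in }L^2(dw).$$
The translates of $\Phi_s$ vanish for $d(x,y)>s/2$ \cite[Section 3]{ADH}, so $\Theta_sg(x)$ depends only on the values of $g$ on $\cO(B(x,s))$. For $x\notin\Omega$ we have $\chi(s,\cdot)=1$ on this set. Thus on $\Omega^c$ we may replace $s\partial_su$ by $\chi s\partial_su$. By Plancherel's theorem, $\int_{\Omega^c}|R_Jf|^2\,dw$ is then bounded by a multiple of the left side of \eqref{green}. Consequently
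$$w\{|R_Jf|>\lambda\}\lesssim w\{u^\sharp>\lambda\}+\lambda^{-2}\int_{u^\sharp\le\lambda}(u^\sharp)^2\,dw .$$
Integration against $\lambda^{p-1}d\lambda$ ends the proof.
\end{proof}

{\bf Proof that {\rm(i)} implies {\rm(ii)} and {\rm(iii)}.} Let $p>p_{N,m}$. Statement (iii) follows from Corollary \ref{cor:max} and Proposition \ref{prop:riesz}.

If $\bu\in\cH^p_m$, apply Corollary \ref{cor:max} to the functions $f_\tau$ of Lemma \ref{lem:rep} and let $\tau\to0$. This gives $\|\bu^*\|_p\lesssim\|\bu\|_{\cH^p_m}$.

Conversely, let $u$ be $\cL$-harmonic with $u^*\in L^p(dw)$. Then $|u(t,x)|^p\le\|u^*\|_p^p/w(B(x,t))$. So $f_\tau=u(\tau,\cdot)\in L^2(dw)$ and $u(\tau+t,\cdot)=P_tf_\tau$. Define $\bu(\tau,\cdot)=\bR f_\tau$. Then $\bu(\tau+\cdot,\cdot)=\bP f_\tau$, so $\bu$ is a system with first component $u$. Proposition \ref{prop:riesz} gives $\|\bu\|_{\cH^p_m}\lesssim\|u^*\|_p$. By Lemma \ref{lem:rep} a system in $\cH^p_m$ is determined by its first component, so the norm equivalences follow as well. \qed

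\section{Necessity in Theorem \ref{main1}}\label{sec:nec}

Assume (ii) or (iii) for some pair $(R,k)$. By Corollary \ref{cor:interval} it suffices to show that $p$ is admissible.

{\bf Step 1. A boundary inequality.} We claim that
\begin{equation}\label{bdry}
\|u_\bo^*\|_p\lesssim\|\bu(0,\cdot)\|_p
\end{equation}
whenever $\bu=\bP f$, $f\in L^2(dw)$, is continuous up to the boundary and $\bu^*\in L^p(dw)$. Under (iii) there is nothing to prove.

Under (ii), the functional $\bu\mapsto\|u_\bo^*\|_p^p$ is finite, subadditive and lower semicontinuous on the complete space $\cH^p_m$. By Baire's theorem, $\|u_\bo^*\|_p\lesssim\|\bu\|_{\cH^p_m}$. We apply this to
$$\bv(z)=\sum_{i=1}^n\lambda^{-i\bN/p}\,\bu(\lambda^{-i}z)$$
and let $\lambda\to\infty$ with $n$ fixed. The function $\phi(t)=\|\bu(t,\cdot)\|_p^p$ is bounded, is continuous at $0$, and tends to $0$ at infinity. For each $t$, at most one of the numbers $\lambda^{-i}t$ lies in $[\lambda^{-1/2},\lambda^{1/2})$. Hence
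$$\|\bv\|_{\cH^p_m}^p\le\sup\phi+n\phi(0)+o(1).$$
The maximal function of the $i$th summand has all but $o(1)$ of its $L^p$ mass in the annulus $\lambda^{i-1/2}<|x|<\lambda^{i+1/2}$. These annuli are disjoint, so $\|v_\bo^*\|_p^p\ge n\|u_\bo^*\|_p^p-o(1)$. Dividing by $n$ and letting $n\to\infty$, we get \eqref{bdry}.

{\bf Step 2. Test functions far from the hyperplanes.} Fix $M\in\mathbb N$ with $\kappa:=2M-m>\bN/p$. Let $b\in C_c^\infty(B(0,\rho))$, $\rho\ge1$. Choose $x_1$ off the reflecting hyperplanes, and put
$$x_n=nx_1,\qquad b_n=b(\cdot-x_n),\qquad\bu_n=\bP(\Delta^Mb_n).$$
Let $\bu$ be the classical system whose first component has boundary values $\Delta_{\rm eucl}^Mb$.

Each component of $\bu_n$ has the form $\pm\partial_t^{2M-r}P_tg_n$, where $g_n=T_{j_1}\cdots T_{j_r}b_n$ and $r\le m$. The function $g_n$ is supported in $\cO(B(x_n,\rho))$. In every $C^s$ norm it differs by $O(1/n)$ from $(\partial_{j_1}\cdots\partial_{j_r}b)(\cdot-x_n)$. By \eqref{poisson}, uniformly in large $n$,
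\begin{equation}\label{tail}
|\bu_n(t,x)|\lesssim(t+d(x,x_n))^{-\kappa}\qquad\text{if }t+d(x,x_n)\ge2\rho .
\end{equation}
Also, each $\bu_n$ is bounded and smooth up to the boundary. So \eqref{bdry} applies to it.

{\bf Step 3. Passage to the limit.} Define $J_n:L^2(dw)\to L^2(dy)$ by
$$J_ng(y)=g(x_n+y)\big(w(x_n+y)/w(x_n)\big)^{1/2}.$$
This is a multiple of a unitary map, so $A_n=J_n(-\Delta)J_n^{-1}$ is self-adjoint. For $\psi\in C_c^\infty(\RR^N)$, the explicit form of $\Delta$ shows that $A_n\psi\to-\Delta_{\rm eucl}\psi$ in $L^2$. Since $C_c^\infty$ is a core for $\Delta_{\rm eucl}$, we have strong resolvent convergence \cite[Chapter VIII, \S1]{K}. Hence $F(A_n)\to F(-\Delta_{\rm eucl})$ strongly for every bounded continuous $F$.

Take $F(s)=s^{M-r/2}e^{-t\sqrt s}(1+s)^{-M}$ and apply this to the convergent sequence $J_n(1-\Delta)^Mg_n$. We obtain
\begin{equation}\label{conv}
J_n\bu_n(t,\cdot)\to\bu(t,\cdot)\quad\text{in }L^2(dy),\qquad t\ge0 .
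\end{equation}
By \eqref{tail} and \eqref{vol}, the region $d(x,x_n)>L\ge2\rho$ contributes $O(L^{\bN-\kappa p})$ to $\|\bu_n(0,\cdot)\|_p^p/w(x_n)$. By \eqref{conv} and H\"older's inequality, each ball $B(\sigma x_n,L)$ with $\sigma\ne\mathrm{id}$ contributes $o(1)$, because $|\sigma x_n-x_n|\to\infty$. The contribution of $B(x_n,L)$ converges to $\int_{|y|<L}|\bu(0,y)|^p\,dy$. Thus
$$\limsup_{n\to\infty}\frac{\|\bu_n(0,\cdot)\|_p^p}{w(x_n)}\le\|\bu(0,\cdot)\|_{L^p(dy)}^p .$$
On the left of \eqref{bdry} we use \eqref{conv} for finitely many $t$ at a time. It follows that
$$\big\|\sup_{t>0}|u_\bo(t,\cdot)|\big\|_{L^p(dy)}\lesssim\|\bu(0,\cdot)\|_{L^p(dy)},$$
with a constant independent of $b$.

By \eqref{FS}, it remains to note that the functions $\Delta_{\rm eucl}^Mb$ are dense in $H^p(\RR^N)$. Integration by parts in the Fourier integral bounds $(1+|z|)^\kappa|\bu(z)|$ by a Schwartz seminorm of $b$. So $b\mapsto\Delta_{\rm eucl}^Mb$ is continuous from the Schwartz class to $H^p(\RR^N)$, and its range contains $\cS_0$. This completes the proof of Theorem \ref{main1}. \qed

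\section{The Stein--Weiss exponent is admissible}\label{sec:end}

In this section $k=0$, $m=1$, $N\ge2$ and $q=\frac{N-1}N$. We prove that $q$ is admissible. By Proposition \ref{prop:open}, this gives $p_{N,1}<q$.

{\bf Equality in the Stein--Weiss inequality.} For a classical system $\bu$, let $\mu$ be the nonnegative measure $\cL_0|\bu|^q$. Where $\bu\ne0$, put $e=\bu/|\bu|$ and $A=\nabla\bu$. The matrix $A$ is symmetric and traceless, and $\mu$ has the density
\begin{equation}\label{density}
q|\bu|^{q-2}\Big(|A|^2-\frac{N+1}N|Ae|^2\Big),
\end{equation}
where $|A|$ is the Hilbert--Schmidt norm. By the Cauchy--Schwarz inequality, every eigenvalue of $A$ has square at most $\frac N{N+1}|A|^2$, with equality only if the other $N$ eigenvalues coincide. As $N\ge2$, the bracket in \eqref{density} vanishes if and only if
\begin{equation}\label{rigid}
A=\lambda\,\big(\mathrm{Id}-(N+1)\,e\otimes e\big)\quad\text{for some }\lambda\in\RR .
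\end{equation}
We shall also use a simple remark. If the Jacobian matrix of a smooth map on a connected open subset of $\RR^{1+N}$ equals $\lambda(z)A_0$, with $A_0$ constant and invertible, then $\lambda$ is constant. Indeed, after a linear change $\partial_iv_j=\lambda\delta_{ij}$, and so $\partial_i\lambda=\partial_i\partial_jv_j=\partial_j\partial_iv_j=0$ for $j\ne i$.

\begin{lemma}\label{lem:newton}
If $\bu$ is a nonconstant classical system on a connected open set and $\mu=0$ there, then $\bu(z)=c\,(z-z_0)|z-z_0|^{-N-1}$ with $z_0$ outside this set.
\end{lemma}

\begin{proof}
On a ball where $\bu\ne0$, put $v=|\bu|^{-(N+1)/N}\bu$. By \eqref{rigid}, $\nabla v=\lambda|\bu|^{-(N+1)/N}\mathrm{Id}$. By the remark, $v=c'(z-z_0)$, with $c'\ne0$ because $\bu$ is nonconstant. Since $\bu=|v|^{-N-1}v$, the lemma follows by analytic continuation.
\end{proof}

{\bf Comparison of two scales.} For a dyadic cube $Q$ set
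$$g_Q=\ell(Q)\sup_{W_Q}|\nabla\bu|,\qquad M_Q=g_Q+\sup_{W_Q}|\bu|,\qquad a_Q=|Q|\,g_Q^2\,M_Q^{q-2},$$
with $a_Q=0$ if $M_Q=0$. Notice that $a_Q\le|Q|g_Q^q$. Let $E_i(Q)$ be the sum of $a_{Q'}$ over the dyadic cubes $Q'\subset Q$ of side $2^{-i}\ell(Q)$. The next lemma says that these sums decrease towards the boundary, unless $\mu$ is large.

\begin{lemma}\label{lem:two}
There is an integer $j\ge2$ with the following property. Put $\Pi_Q=[2^{-j-1}\ell(Q),2\ell(Q)]\times3Q$. For every $\eta>0$ there is $C_\eta$ such that, for all classical systems on $\HS$ and all $Q$,
$$E_j(Q)\le\frac12E_1(Q)+\eta\sum_{W_{Q'}\subset\Pi_Q}a_{Q'}+C_\eta\,\ell(Q)\,\mu(\Pi_Q).$$
\end{lemma}

\begin{proof}
By translation and scaling we take $Q=[0,1]^N$, and we drop it from the notation. The box $\Pi$ is a finite union of boxes $W_{Q'}$. Those which occur in $E_1$ and $E_j$ lie at distance at least $\ell(Q')/2$ from the complement of $\Pi$.

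{\bf Step 1. Choice of $j$.} Let $\bu$ be as in Lemma \ref{lem:newton}, with $c=1$ and $z_0=(t_0,x_0)$ outside the interior of $\Pi$. Then $|\bu|=|z-z_0|^{-N}$ and $|\nabla\bu|\sim|z-z_0|^{-N-1}$. On each box $W_{Q'}$ occurring in $E_1$ or $E_j$ we have $|z-z_0|\gtrsim\ell(Q')+|x-x_0|$. Since $Nq=N-1$, it follows that
$$a_{Q'}\sim\ell(Q')^2\int_{Q'}|(\ell(Q'),x)-z_0|^{-N-1}\,dx,$$
with constants depending only on $N$. Hence
$$E_1\sim(1+|z_0|)^{-N-1},\qquad E_j\lesssim2^{-j}(1+|z_0|)^{-N-1}.$$
We fix $j\ge2$ so large that $E_j\le\frac12E_1$ for all such $\bu$.

{\bf Step 2. Normalization.} Put $g=\sup_\Pi|\nabla\bu|$. By homogeneity we may assume that $g+\sup_\Pi|\bu|=1$. Then $M_{Q'}\le1$ for $W_{Q'}\subset\Pi$. Looking at a box where $|\nabla\bu|$ equals $g$ somewhere, we see that $\sum_{W_{Q'}\subset\Pi}a_{Q'}\ge c_0g^2$ with $c_0>0$. Also $E_j\lesssim g^2$. Indeed, $E_j\le1$ always, and $|\bu|\ge\frac12$ on $\Pi$ if $g$ is small.

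If the lemma fails for some $\eta$, there are normalized systems $\bu_\nu$ with $g_\nu>0$ and
\begin{equation}\label{fail}
E_j(\bu_\nu)\ge\frac12E_1(\bu_\nu)+\eta c_0g_\nu^2,\qquad g_\nu^{-2}\mu_\nu(\Pi)\to0 .
\end{equation}
We may assume that $g_\nu\to g$, and that $\bu_\nu\to\bu$ smoothly in the interior of $\Pi$.

{\bf Step 3. The case $g>0$.} The numbers $a_{Q'}$ are continuous under $C^1$ convergence on $W_{Q'}$. So $E_j(\bu)>\frac12E_1(\bu)$, and in particular $\bu$ is not constant. Since $|\bu_\nu|^q\to|\bu|^q$ locally uniformly, the measure $\mu$ of $\bu$ vanishes in the interior of $\Pi$. This contradicts Lemma \ref{lem:newton} and Step 1.

{\bf Step 4. The case $g=0$.} Now $\bu_\nu$ converges to a constant unit vector $e$. We may assume that $g_\nu^{-1}\nabla\bu_\nu$ converges smoothly in the interior of $\Pi$ to a symmetric traceless Jacobian matrix $A(z)$. By \eqref{density} and \eqref{fail}, $A(z)$ satisfies \eqref{rigid} with the fixed vector $e$. By the remark above, $A$ is constant. Thus $g_\nu^{-2}E_i(\bu_\nu)\to4^{-i}|A|^2$ for $i=1,j$, and \eqref{fail} gives $4^{-j}|A|^2\ge\frac18|A|^2+\eta c_0$. This is impossible for $j\ge2$.
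\end{proof}

{\bf Proof that $q$ is admissible.} Let $\bu=\bP f$ with $f\in\cS_0$. Because of the rapid decay of $\bu$, the sum $\Sigma=\sum_Qa_Q\le\sum_Q|Q|g_Q^q$ is finite. For the same reason, Green's formula gives
$$\int t\,d\mu=\|\bu(0,\cdot)\|_q^q .$$
(Test $\mu$ against smooth convex functions of $t$ which vanish near $0$ and increase to $t$.)

We sum the inequality of Lemma \ref{lem:two} over all $Q$. We have $\sum_QE_i(Q)=\Sigma$ for each $i$, and the boxes $\Pi_Q$ have bounded overlap. Hence
$$\Sigma\le\frac12\Sigma+C\eta\Sigma+C_\eta'\int t\,d\mu .$$
Choosing $\eta$ small, we obtain $\Sigma\lesssim\|\bu(0,\cdot)\|_q^q$.

If $W_Q$ meets the cone with vertex $x$, then $M_Q\lesssim\bu^{**}(x)$, where $\bu^{**}$ is a maximal function with a large fixed aperture. The set of such $x$ has measure $O(|Q|)$. Summing over these cubes, we get
$$S\bu(x)^2\lesssim\sum g_Q^2\lesssim\bu^{**}(x)^{2-q}\sum g_Q^2M_Q^{q-2},$$
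and the last sum has integral $O(\Sigma)$. By \eqref{FS} and H\"older's inequality,
$$\|\bu^*\|_q^q\lesssim\|S\bu\|_q^q\lesssim\big(\|\bu^*\|_q^q\big)^{1-q/2}\,\Sigma^{q/2}.$$
Therefore $\|\bu^*\|_q^q\lesssim\Sigma\lesssim\|\bu(0,\cdot)\|_q^q$. \qed

\section{The lower bound for $p_{N,1}$}\label{sec:low}

Let $k=0$, $m=1$ and $0<p<\frac{N-1}{N+1}$. We show that $p$ is not admissible, following the scheme of \cite{W,AK,BW}. Write $|D|=\sqrt{-\Delta_{\rm eucl}}$. For a smooth $\mathbb Z^N$-periodic function $\varphi$ put
$$A(\varphi)=\int_{Q_0}\big|1+|D|\varphi\big|^p\,dx,\qquad B(\varphi)=\int_{Q_0}|\nabla\varphi|^p\,dx,\qquad Q_0=[-\tfrac12,\tfrac12]^N .$$

{\bf Step 1. The building block.} We claim that, for some $\theta<1$, there are $\psi$ with $A(\psi)\le\theta$ and $B(\psi)$ arbitrarily small. Take
$$\psi(x)=s^{N+1}\sum_{n\in\mathbb Z^N}\frac\varepsilon{(\varepsilon^2+|x-n|^2)^{(N+1)/2}} .$$
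Then $|D|\psi=-\partial_\varepsilon\psi$. On $Q_0$, both $\partial_\varepsilon\psi$ and $\nabla\psi$ are $O(|x|^{-N-1})$ uniformly in $\varepsilon$, and this majorant is in $L^p(Q_0)$. So, as $\varepsilon\to0$,
$$B(\psi)\to0,\qquad A(\psi)\to A_s:=\int_{Q_0}\Big|1-s^{N+1}\sum_n|x-n|^{-N-1}\Big|^p\,dx .$$
Substituting $x=sy$ and using dominated convergence, we find that $s^{-N}(A_s-1)$ tends, as $s\to0$, to
$$\int_{\RR^N}\big(\big|1-|y|^{-N-1}\big|^p-1\big)\,dy=a|B(0,1)|\int_0^\infty(|1-r|^p-1)\,\frac{dr}{r^{1+a}},$$
where $a=\frac N{N+1}$. We split the last integral at $r=1$ and use the Beta integral and the reflection formula. It equals
\begin{multline*}
\Gamma(p+1)\Big(\frac{\Gamma(-a)}{\Gamma(p+1-a)}+\frac{\Gamma(a-p)}{\Gamma(a+1)}\Big)\\
=\frac{\pi\,\Gamma(p+1)}{\Gamma(a+1)\Gamma(p+1-a)}\Big(\frac1{\sin\pi(a-p)}-\frac1{\sin\pi a}\Big).
\end{multline*}
This is negative, because $1-a<a-p<a$. A small fixed $s$ proves the claim.

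{\bf Step 2. Iteration.} Given $\varphi$, put $v=1+|D|\varphi$ and $\varphi_\lambda=\varphi+\lambda^{-1}v\,\psi(\lambda\,\cdot)$ for $\lambda\in\mathbb N$. The commutator of $|D|$ with multiplication by $v$ is bounded on absolutely convergent Fourier series. Hence, uniformly on $Q_0$,
\begin{align*}
1+|D|\varphi_\lambda&=v\,\big(1+(|D|\psi)(\lambda\,\cdot)\big)+O(1/\lambda),\\
\nabla\varphi_\lambda&=\nabla\varphi+v\,(\nabla\psi)(\lambda\,\cdot)+O(1/\lambda).
\end{align*}
As $\lambda\to\infty$ we get $A(\varphi_\lambda)\to A(\varphi)A(\psi)$ and $\limsup B(\varphi_\lambda)\le B(\varphi)+A(\varphi)B(\psi)$. Starting from $\varphi=0$ and repeating this step, we obtain functions $\varphi_\nu$ with $A(\varphi_\nu)+B(\varphi_\nu)\to0$.

{\bf Step 3. Conclusion.} The classical systems $\bv_\nu=\nabla_{t,x}(t-P_t\varphi_\nu)$ are periodic in $x$. Their boundary values tend to $0$ in $L^p(Q_0)$, and $|\bv_\nu-e_0|\le C_\nu/t$, where $e_0=(1,0,\dots,0)$. Choose integers $\lambda_\nu\ge\nu C_\nu$ and put $\bu_\nu(z)=\bv_\nu(\lambda_\nu z)$. Then $|\bu_\nu-e_0|\le1/(\nu t)$, while $\bu_\nu(0,\cdot)\to0$ in $L^p_{\rm loc}$. If $p$ were admissible, Proposition \ref{prop:unique} with $V_\nu=0$ would give $\bu_\nu\to0$, which is false. The proof of Theorem \ref{main2} is complete. \qed

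\end{document}
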